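\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Span}{span}
\setlist[enumerate]{leftmargin = 2em}
\allowdisplaybreaks
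\numberwithin{equation}{section}

\title[Index and stability of Ginzburg--Landau solutions]{The sharp index bound for Ginzburg--Landau solutions on $S^n$ and stable abelian Higgs fields on $\CC\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every non-constant solution of the Ginzburg--Landau (GL) equation on the round $S^n$, $n\ge 3$, has Morse index at least two. No assumption is made on the energy or on the parameter $\ep$, and the bound is attained whenever non-constant solutions exist. This follows from a symmetry theorem for arbitrary gradient systems: a solution on $S^n$ of index $k\le n-2$ is a function of $k$ linear coordinates. We also classify the stable critical points with non-zero section of the abelian Yang--Mills--Higgs (YMH) functional on a class of manifolds containing the spheres, the flat tori and the compact Hermitian symmetric spaces. They are exactly the solutions of the vortex equations. On $\CC\PP^n$ this answers a question of Cheng.
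\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and main results}
Two classical facts about minimal submanifolds lie behind this paper. By Simons~\cite{Sim}, a closed minimal submanifold of $S^n$ has index at least its codimension. By Lawson--Simons~\cite{LS}, stable integral currents in $\CC\PP^n$ are combinations of complex subvarieties. We prove counterparts of both for two functionals that approximate the volume in codimension two~\cite{Ste,PiSt}.

Let $(M,g)$ be closed and connected, and let $\ep>0$. The GL functional of $u:M\to\CC$ and its Euler--Lagrange equation are
\begin{equation}\label{eq:GL}
E_\ep(u)=\int_M\frac{|\nabla u|^2}{2}+\frac{(1-|u|^2)^2}{4\ep^2},\qquad \ep^2\Delta u=(|u|^2-1)u.
\end{equation}
This is a special case of the gradient system
\begin{equation}\label{eq:system}
\Delta u=\nabla W(u),\qquad u:M\to\RR^d,
\end{equation}
where $W:\RR^d\to\RR$ is any smooth function. Next, let $u$ be a section of a Hermitian line bundle $L\to M$, let $D$ be a metric connection, and let $F$ be $\ii$ times its curvature. The abelian YMH functional is
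\begin{equation}\label{eq:YMH}
F_\ep(u,D)=\int_M\ep^2|F|^2+|Du|^2+\frac{(1-|u|^2)^2}{4\ep^2}.
\end{equation}

Cheng~\cite{Ch1} proved that stable solutions of~\eqref{eq:GL} on $S^n$, $n\ge2$, and on $\CC\PP^n$ are constant. For $n\ge3$ he also showed~\cite[Theorem 1.4]{Ch1} that a solution on $S^n$ has index at least $2$, provided that
\[
C^{-1}|\log\ep|\le E_\ep(u)\le C|\log\ep|\quad\text{and}\quad \ep<\ep_0(C).
\]
These assumptions are needed in his proof, which passes to a limit varifold. Our first theorem removes them and shows that the bound is optimal for each $\ep$.

\begin{thm}\label{thm:index}
Let $n\ge3$ and $\ep>0$, and consider~\eqref{eq:GL} on the unit sphere $S^n$.
\begin{enumerate}
\item[(a)] Every non-constant solution has Morse index at least $2$.
\item[(b)] Non-constant solutions exist if and only if $\ep^2<1/n$. In that case one of them has index exactly $2$.
\item[(c)] If $n\ge4$, a non-constant solution of index $2$ is, after a rotation, a function of $(x_1,x_2)$ alone. It is not a function of a single linear coordinate.
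\end{enumerate}
\end{thm}

The main step does not depend on the potential. Its case $k=0$ is the non-existence of non-constant stable solutions on $S^n$.

\begin{thm}\label{thm:symmetry}
Let $u:S^n\to\RR^d$ be a solution of~\eqref{eq:system} with Morse index $k\le n-2$. Then there is a $k$-dimensional subspace $V\subset\RR^{n+1}$ such that $u(x)$ depends only on the orthogonal projection of $x$ to $V$. That is, $u$ is invariant under the group $O(V^\perp)\simeq O(n+1-k)$.
\end{thm}

The result of~\cite{Ch1} on $\CC\PP^n$ extends as follows. We write $\lambda_1$ for the first positive eigenvalue of $-\Delta$.

\begin{thm}\label{thm:GL-symmetric}
Let $M$ be a product of irreducible symmetric spaces of compact type, each of which satisfies $\lambda_1\le2\kappa$, where $\kappa$ is its Einstein constant. Then every stable solution of~\eqref{eq:system} on $M$ is constant.
\end{thm}

The factors may be spheres of dimension at least two, quaternionic projective spaces, the Cayley plane, or irreducible Hermitian symmetric spaces of compact type (see~\cite{Ohn}). For the Hermitian ones, including $\CC\PP^n$, we have $\lambda_1=2\kappa$.

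We turn to $F_\ep$. Its stable critical points on $S^n$ are trivial for $n\ge4$ by~\cite[Theorem 1.6]{Ch1} (see~\cite{HJW} for non-abelian groups), and for $n=3$ by recent work of Jin~\cite{Jin}. On $S^2$ and on flat $T^2$, Cheng~\cite{Ch2} showed that stable critical points with $u\not\equiv0$ solve the vortex equations, and he asked whether the same holds on $\CC\PP^n$. Badran~\cite{Bad} proved the analogous statement on $\RR^4$ under quadratic energy growth. We treat the following class of manifolds.

\begin{defi}\label{defi:admissible}
A \emph{closed frame} on $M$ is a finite family of vector fields $X_1,\dots,X_q$, each locally a gradient, such that $\sum_A X_A\otimes X_A=g$. We put $H_A=\nabla X_A$, which is a symmetric endomorphism, and $\fh=\sum_AH_A^2$. We call $M$ \emph{admissible} if it has non-negative curvature operator and a closed frame with $\fh\le\Ric$.
\end{defi}

Products of admissible manifolds are admissible. Flat tori are admissible, and so are the spaces in Theorem~\ref{thm:GL-symmetric}, by Lemma~\ref{lemm:frame}(c). Further examples are the closed convex hypersurfaces of $\RR^{n+1}$ whose largest principal curvature is everywhere at most the sum of the others. For these one takes the gradients of the coordinate functions as the frame.

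Let $J$ be a parallel skew-symmetric endomorphism of $TM$ with $J^3=-J$, so that $J$ is a K\"ahler structure on the parallel subbundle $\im J$. Put $\omega=g(J\cdot,\cdot)$. We call $(u,D)$ a \emph{$J$-vortex} if, for all $Y,Z\in TM$,
\begin{equation}\label{eq:vortex}
D_{JY}u=\ii D_Yu,\qquad F(JY,JZ)=F(Y,Z),\qquad \ep^2\langle F,\omega\rangle=\frac{1-|u|^2}{2}.
\end{equation}
When $J^2=-1$ these are Bradlow's vortex equations~\cite{Brad}. When $J=0$ they say that $(u,D)$ is gauge equivalent to $(1,d)$.

\begin{thm}\label{thm:YMH}
Let $M$ be admissible, let $\ep>0$, and let $(u,D)$ be a critical point of $F_\ep$ with $u\not\equiv0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(u,D)$ is stable.
\item[(ii)] $(u,D)$ is a $J$-vortex for some $J$ as above.
\item[(iii)] $(u,D)$ minimizes $F_\ep$ among all configurations on $L$.
\end{enumerate}
\end{thm}

\begin{coro}\label{coro:CPn}
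\begin{enumerate}
\item[(a)] On $\CC\PP^n$ with the Fubini--Study metric, $n\ge1$, every stable critical point of $F_\ep$ is a minimizer. Either it solves~\eqref{eq:vortex} with $J$ the standard complex structure or its negative, or else $u\equiv0$ and $F$ is a constant multiple of $\omega$ with $2\ep^2|\langle F,\omega\rangle|\ge1$.
\item[(b)] If $M$ is admissible and simply connected with $b_2(M)=0$, then every stable critical point of $F_\ep$ is gauge equivalent to $(1,d)$.
\end{enumerate}
\end{coro}

Part (a) answers the question in~\cite{Ch2}. Part (b) contains the results of~\cite{Ch1,Jin} on $S^n$, $n\ge3$.

\begin{rmk}
\begin{enumerate}
\item[(1)] We do not prove Theorem~\ref{thm:index}(a) for $n=2$. We also do not prove what we expect to be the full equality case, namely that the non-constant solutions of index $2$ are the vortices $\rho(x_1^2+x_2^2)\,(x_1+\ii x_2)$, $\rho>0$, up to symmetries. For $n\ge4$, part (c) reduces this to a problem in two variables. The corresponding classification of stable solutions on $\RR^2$ with $|u|\to1$ is due to Liu--Zhao~\cite{LZ}.
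\item[(2)] The condition $\fh\le\Ric$ cannot be dropped from Theorem~\ref{thm:YMH}. On the non-trivial line bundle over $\RR\PP^n$, $n\ge3$, minimizers have $u\not\equiv0$ when $\ep$ is small. They are not $J$-vortices, since $b_2=0$ forces $J=0$.
\end{enumerate}
\end{rmk}

Symmetry results under a Morse index bound were previously known for scalar equations and cooperative systems with convexity assumptions~\cite{PW,DP}. Those proofs use the Borsuk--Ulam theorem and the maximum principle. The conclusion of Theorem~\ref{thm:symmetry} is closer to that of Lopes~\cite{Lop} and Mari\c{s}~\cite{Mar}, who treat global minimizers under $k$ constraints by reflection. The strict inequality $\fh<\Ric$ is the condition under which stable harmonic maps are excluded in~\cite{HW,Ohn}. Our results include the borderline case, in which stable vortices do exist.

We now describe the proofs. For Theorem~\ref{thm:symmetry}, we foliate $S^n$ by the orbits of $O(P)$, where $P$ is a subspace of dimension $n+1-k$. We then apply the averaging method of~\cite{LS,Xin} to the conformal vector fields of the orbits, rather than to those of $S^n$. A characteristic class on the Grassmannian provides a $P$ for which all the resulting variations are orthogonal to the negative eigenspace.

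For Theorem~\ref{thm:YMH} we use variations $(\ii D_Xu,-S(X,\cdot))$ with $S$ a symmetric tensor. Variations of this shape, and the idea of exploiting the positivity of $S+\ii F$, are due to Badran~\cite{Bad}. He takes $S=\sqrt{-F^2}$, and so do~\cite{Jin,BGH}. We instead define $S$ by a linear elliptic system adapted to the frame. The maximum principle for that system gives the positivity, and it also produces the parallel structure $J$.

Section 2 contains preliminaries on~\eqref{eq:system} and on closed frames. Theorems~\ref{thm:symmetry} and~\ref{thm:index} are proved in Section 3, and Theorem~\ref{thm:GL-symmetric} in Section 4. Section 5 collects identities for $F_\ep$. In Section 6 we prove Theorem~\ref{thm:YMH} and Corollary~\ref{coro:CPn}.

\subsection{Notation and conventions}
We write $\Delta=\Div\nabla$ and $\Delta_H=dd^*+d^*d$. The sign of the curvature tensor is such that $R(X,Y,Y,X)$ is a sectional curvature. Components refer to orthonormal frames, and repeated tensor indices are summed. We regard $2$-tensors as matrices and put $T:T'=T_{kl}T'_{kl}$. On $2$-forms, $\langle F,F'\rangle=\frac12F:F'$. The bracket $\langle\cdot,\cdot\rangle$ on $L$ is the \emph{real} part of the Hermitian metric. Integrals are taken over the whole manifold unless indicated otherwise.

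All solutions are smooth. For $F_\ep$ this is no restriction compared with~\cite{Ch1}. Weak solutions are locally gauge equivalent to smooth ones~\cite{PiSt}, and the local gauge functions differ by smooth functions, so they can be patched with a partition of unity.

\section{The second variation for gradient systems}
\subsection{Preliminaries}
For a solution $u$ of~\eqref{eq:system}, the second variation and the Jacobi operator are
\[
Q(v)=\int|\nabla v|^2+\nabla^2W(u)(v,v),\qquad L_uv=-\Delta v+\nabla^2W(u)v,
\]
where $v\in W^{1,2}(M;\RR^d)$. The Morse index of $u$ is the number of negative eigenvalues of $L_u$, counted with multiplicity, and $u$ is stable if the index is zero. Let $\varphi_1,\dots,\varphi_k$ be the corresponding eigenfunctions. By the spectral theorem,
\begin{equation}\label{eq:spectral}
v\perp_{L^2}\varphi_1,\dots,\varphi_k\quad\Longrightarrow\quad Q(v)\ge0,\ \text{with equality only if }L_uv=0.
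\end{equation}
If $K$ is a Killing field, then $L_u(Ku)=0$. For gradient fields we use the following consequence of the Bochner formula. If $\Delta f=-\lambda f$ and $X=\nabla f$ satisfies $\Ric(X)=\kappa X$, then for every smooth $u$,
\begin{equation}\label{eq:commutator}
\Delta(Xu)-X(\Delta u)=(2\kappa-\lambda)Xu+2\,\nabla^2f:\nabla^2u.
\end{equation}

\subsection{Closed frames}
\begin{lemm}\label{lemm:frame}
Every closed frame satisfies
\begin{enumerate}
\item[(a)] $\sum_AX_A\otimes H_A=0$;
\item[(b)] $R(X,Y,Z,T)=\sum_AH_A(Y,Z)H_A(X,T)-H_A(X,Z)H_A(Y,T)$, and therefore $\sum_A(\tr H_A)H_A=\Ric+\fh$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] An irreducible symmetric space of compact type has a closed frame $X_A=\nabla f_A$ with $\Delta f_A=-\lambda_1f_A$ and
\[
\sum_Af_AX_A=0,\qquad\sum_Af_AH_A=-g,\qquad\fh=(\lambda_1-\kappa)g.
\]
It is admissible if $\lambda_1\le2\kappa$.
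\end{enumerate}
\end{lemm}
\begin{proof}
The tensor $\sum_A(X_A)_i(H_A)_{jk}$ is symmetric in $j,k$. Differentiating $\sum_AX_A\otimes X_A=g$ shows that it is skew in $i,k$. Hence it vanishes, which is (a). Local potentials of the $X_A$ form an isometric immersion into $\RR^q$ with second fundamental form $(H_A)_A$, so (b) is the Gauss equation.

For (c) we use the standard immersion of~\cite{Tak}. Let $(f_A)$ be an $L^2$-orthonormal basis of the first eigenspace. Then $\sum f_A^2$ and $\sum df_A\otimes df_A$ are invariant under isometries. So the former is constant and, by irreducibility, the latter equals $g$ after we rescale the $f_A$ by a common factor. Differentiating $\sum f_A^2$ twice gives the first two identities, and (b) then gives $\Ric+\fh=\lambda_1g$. Finally, symmetric spaces of compact type have non-negative curvature operator.
\end{proof}

\section{Symmetry and index of solutions on $S^n$}
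\subsection{Conformal fields along the orbits}
Let $P\subset\RR^{n+1}$ be a subspace of dimension $m+1\ge3$. Write $x=z+y$ with $z\in P^\perp$ and $y\in P$, and put $r=|y|$ and $\theta=y/r$. On $\{r>0\}\subset S^n$ we use $(z,\theta)$ as coordinates. Here $z$ ranges over the open unit ball of $P^\perp$ and $\theta$ over the unit sphere $S^m\subset P$. Since $r^2=1-|z|^2$, the metric is a warped product, and
\begin{equation}\label{eq:warped}
\Delta=\Delta'+r^{-2}\Delta_\theta,
\end{equation}
where $\Delta'$ involves only $z$ and $\Delta_\theta$ is the Laplacian of $S^m$.

For $\eta\in P$ put $\theta_\eta=\langle\theta,\eta\rangle$. Let $Z_\eta$ be the gradient of $\theta_\eta$ on $S^m$, acting in the variable $\theta$. As a vector field on $S^n$,
\[
Z_\eta(x)=|y|\,\eta-\frac{\langle\eta,y\rangle}{|y|}\,y.
\]
Extended by zero to $\{r=0\}$, it is Lipschitz, satisfies $|Z_\eta|\le r|\eta|$, and depends continuously on $(P,\eta,x)$. For a solution $u$ of~\eqref{eq:system} we define the Lipschitz function $v_{P,\eta}=Z_\eta u$.

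\begin{prop}\label{prop:fibre}
Let $\eta_0,\dots,\eta_m$ be an orthonormal basis of $P$. Write $\theta_i=\theta_{\eta_i}$ and $v_i=v_{P,\eta_i}$. Then
\begin{align}
\sum_iQ(v_i)&=-(m-2)\int r^{-2}|\nabla^\theta u|^2,\label{eq:fibre-trace}\\
\sum_i\theta_i\,L_uv_i&=2r^{-2}\Delta_\theta u\quad\text{on }\{r>0\},\label{eq:fibre-kernel}
\end{align}
where $\nabla^\theta$ is the gradient on the unit sphere $S^m$.
\end{prop}
\begin{proof}
The field $Z_\eta$ commutes with $\Delta'$ and with $r$. Apply~\eqref{eq:commutator} on $S^m$, where $\lambda=m$, $\kappa=m-1$ and $\nabla^2\theta_\eta=-\theta_\eta g$. Together with~\eqref{eq:warped} and $Z_\eta(\Delta u)=\nabla^2W(u)Z_\eta u$, this gives
\begin{equation}\label{eq:Lv}
L_uv_i=r^{-2}\big(-(m-2)v_i+2\theta_i\Delta_\theta u\big)\quad\text{on }\{r>0\}.
\end{equation}
We have $\sum\theta_i^2=1$, $\sum\theta_iv_i=0$ and $\sum|v_i|^2=|\nabla^\theta u|^2$. Thus~\eqref{eq:fibre-kernel} holds, and
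\[
\sum_iv_i\cdot L_uv_i=-(m-2)r^{-2}|\nabla^\theta u|^2.
\]
The right-hand side is bounded. Integrate by parts on $\{r>\delta\}$. The boundary terms tend to zero with $\delta$, because $v_i=O(r)$ and $\nabla v_i$ is bounded. This proves~\eqref{eq:fibre-trace}.
\end{proof}

The next lemma is familiar from the centre transversal theorem~\cite{ZV}.

\begin{lemm}\label{lemm:Grassmann}
Let $\gamma$ be the tautological bundle over the Grassmannian of $(n+1-k)$-dimensional subspaces of $\RR^{n+1}$. Any $k$ continuous sections of $\gamma$ have a common zero.
\end{lemm}
\begin{proof}
The rank of $\gamma^{\oplus k}$ is $k(n+1-k)$, which is the dimension of the Grassmannian. Let $\pi_P$ denote orthogonal projection to $P$. The section $P\mapsto(\pi_Pe_1,\dots,\pi_Pe_k)$ vanishes only at $P_0=\Span(e_1,\dots,e_k)^\perp$. If $P$ is the graph of a small linear map $T:P_0\to P_0^\perp$, then $\pi_Pe_j=T^te_j+O(|T|^2)$, so this zero is non-degenerate. Hence the top Stiefel--Whitney class of $\gamma^{\oplus k}$ is non-zero, and every continuous section of $\gamma^{\oplus k}$ vanishes somewhere.
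\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
Put $m=n-k\ge2$, and let $\varphi_1,\dots,\varphi_k$ be as in~\eqref{eq:spectral}. For each subspace $P$ of dimension $m+1$, define $s_j(P)\in P$ by
\[
\langle s_j(P),\eta\rangle=\int v_{P,\eta}\cdot\varphi_j\qquad\text{for all }\eta\in P.
\]
The $s_j$ are continuous sections of $\gamma$. By Lemma~\ref{lemm:Grassmann}, there is a $P$ for which every $v_{P,\eta}$ is orthogonal to every $\varphi_j$. (If $k=0$, take $P=\RR^{n+1}$.)

For this $P$, each $Q(v_i)$ is non-negative by~\eqref{eq:spectral}, while their sum is non-positive by~\eqref{eq:fibre-trace}. So $Q(v_i)=0$, and hence $L_uv_i=0$, for all $i$. Now~\eqref{eq:fibre-kernel} gives $\Delta_\theta u=0$. Thus $u$ is constant on each orbit of $O(P)$, and we may take $V=P^\perp$.
\end{proof}

\subsection{The index of Ginzburg--Landau solutions}
For~\eqref{eq:GL} the second variation is
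\[
Q(v)=\int|\nabla v|^2-\frac{1-|u|^2}{\ep^2}|v|^2+\frac{2(u\cdot v)^2}{\ep^2}.
\]
We first show that solutions depending on one coordinate have large index.

\begin{prop}\label{prop:zonal}
Let $n\ge2$, and let $u=U(t)$ be a non-constant solution of~\eqref{eq:GL} on $S^n$, where $t=\langle x,\xi\rangle$ for a unit vector $\xi$. Then $u$ has index at least $n+2$.
\end{prop}
\begin{proof}
On $(-1,1)$, the real and imaginary parts $U_1,U_2$ of $U$ both solve the linear equation
\[
(1-t^2)f''-ntf'=\ep^{-2}(|U|^2-1)f.
\]
Hence $(1-t^2)^{n/2}(U_1U_2'-U_2U_1')$ is constant. It tends to zero as $t\to1$, since $\sqrt{1-t^2}\,|U'|=|\nabla u|$ is bounded. So $U_1$ and $U_2$ are linearly dependent, and after multiplying by a constant phase we may assume that $u$ is real. For real functions $p,q$ we then have
\[
Q(p+\ii q)=Q(p)+Q_0(q),\qquad Q_0(q)=Q(q)-\frac{2}{\ep^2}\int u^2q^2.
\]

We use the notation of Section 3.1 with $P=\xi^\perp$ and $m=n-1$; only the coordinates are needed, so $m=1$ is allowed. Put $w=rU'(t)$. Up to sign this is the derivative of $u$ along the meridians, so it is Lipschitz and $O(r)$. The Killing field $K_i(x)=\langle x,\eta_i\rangle\xi-t\eta_i$ satisfies $K_iu=\theta_iw$. Therefore $\theta_0w,\dots,\theta_{n-1}w$ lie in $\ker L_u$. Since $\sum\theta_i^2=1$ and $\sum|\nabla\theta_i|^2=(n-1)r^{-2}$,
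\[
0=\sum_iQ(\theta_iw)=Q(w)+(n-1)\int r^{-2}w^2.
\]
Thus $Q(w)<0$, and $Q\le0$ on the $(n+1)$-dimensional space
\[
Y=\Span(w,\theta_0w,\dots,\theta_{n-1}w).
\]
As $U$ is not constant, $UU'\ne0$ for some $t$. Hence $uq\not\equiv0$ for every non-zero $q\in Y$, and $Q_0$ is negative definite on $Y$. Consequently $Q$ is negative definite on $\RR w\oplus\ii Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
(a) Suppose that $u$ is non-constant with index at most $1$. Since $1\le n-2$, Theorem~\ref{thm:symmetry} shows that $u$ is a function of one linear coordinate. This contradicts Proposition~\ref{prop:zonal}.

(c) This follows from Theorem~\ref{thm:symmetry} with $k=2$ and Proposition~\ref{prop:zonal}.

(b) If $u$ is a non-constant solution, then $\lambda_1(S^n)=n$ gives
\[
n\int|\nabla u|^2\le\int|\Delta u|^2=\frac1{\ep^2}\int(1-|u|^2)|\nabla u|^2-2|u\cdot\nabla u|^2<\frac1{\ep^2}\int|\nabla u|^2.
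\]
So $\ep^2<1/n$.

Conversely, assume $\ep^2<1/n$. We use the two-parameter min-max construction of~\cite{Ste} and the following theorem (\cite{LaSo}, \cite[Chapter 10]{Gho}). Consider a $C^2$ functional on a Hilbert space that satisfies the Palais--Smale condition and has Fredholm Hessians. Let $c$ be its min-max value over continuous maps of the closed $k$-disc with prescribed boundary values. If $c$ exceeds the maximum of the functional over those boundary values, then there is a critical point at level $c$ with Morse index at most $k$.

Modify the potential on $\{|u|\ge2\}$ so that it remains smooth, radial and strictly increasing in $|u|\geq 1$, and is a multiple of $|u|^2$ near infinity. The modified functional is $C^2$ and coercive on $W^{1,2}(S^n;\CC)$, and its gradient is the identity plus a compact map. So the analytic hypotheses above hold. Its critical points satisfy $|u|\le1$ by the maximum principle, and hence solve~\eqref{eq:GL}.

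Consider maps of the unit disc of $\CC$ into $W^{1,2}(S^n;\CC)$ that send each boundary point $\zeta$ to the constant function $\zeta$. The boundary values have energy zero. By degree theory, every such map passes through a function of mean zero. The infimum of the energy over functions of mean zero is attained, and is therefore positive. So $c>0$, and we obtain a solution of positive energy and index at most $2$. It is not a constant of modulus one. It is not $0$ either, because $0$ has index at least $2(n+2)$ when $\ep^{-2}>n$. Hence it is non-constant, and its index is $2$ by (a).
\end{proof}

\section{Stable solutions on symmetric spaces}
\begin{proof}[Proof of Theorem~\ref{thm:GL-symmetric}]
Fix a factor $M'$ of $M$, with gradient $\nabla'$ and Laplacian $\Delta_{M'}$. Pull back to $M$ the functions $f_A$ that Lemma~\ref{lemm:frame}(c) provides on $M'$. By~\eqref{eq:commutator},
\[
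L_u(X_Au)=(\lambda_1-2\kappa)X_Au-2H_A:\nabla^2u.
\]
Using Lemma~\ref{lemm:frame}(a) and (c), we get
\[
\sum_AQ(X_Au)=(\lambda_1-2\kappa)\int|\nabla'u|^2\le0,\qquad\sum_Af_AL_u(X_Au)=2\Delta_{M'}u.
\]
If $u$ is stable, the first relation and~\eqref{eq:spectral} give $L_u(X_Au)=0$ for all $A$. The second then shows that $u$ is constant along $M'$. The factor was arbitrary, so $u$ is constant.
\end{proof}

\section{The second variation of $F_\ep$}
\subsection{Preliminaries}
Replacing $g$ by $\ep^{-2}g$ preserves admissibility, so from now on we take $\ep=1$. For a configuration $(u,D)$ put
\[
h=\frac{1-|u|^2}{2},\quad j=\langle\ii u,Du\rangle,\quad\sigma_{kl}=2\langle D_ku,D_lu\rangle,\quad\psi_{kl}=2\langle\ii D_ku,D_lu\rangle.
\]
The curvature of $D$ is $-\ii F$, so every configuration satisfies
\begin{equation}\label{eq:dj}
dj=\psi-|u|^2F.
\end{equation}
The Euler--Lagrange equations are $D^*Du=hu$ and $d^*F=j$. Half the second derivative of $F_1$ along $(u+tv,D-t\ii a)$ is
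\[
\cQ(v,a)=\int|da|^2+|Dv-\ii au|^2-2\langle\ii av,Du\rangle-h|v|^2+\langle u,v\rangle^2.
\]
A critical point is stable if $\cQ\ge0$. The next lemma is standard (compare~\cite{PiSt,Bad,Jin}).

\begin{lemm}\label{lemm:identities}
At a critical point the following hold.
\begin{enumerate}
\item[(a)] $(\Delta_H+|u|^2)F=\psi$ and $(-\Delta+|u|^2)h=|Du|^2$.
\item[(b)] $\displaystyle\int|\nabla Du|^2+(|u|^2-h)|Du|^2=\int F:\psi-\langle\Ric Du,Du\rangle$.
\item[(c)] For all $(v,a)$,
\begin{align*}
\cQ(v,a)=\int&|Dv|^2+(|u|^2-h)|v|^2+|\nabla a|^2+\Ric(a,a)+|u|^2|a|^2\\
&-4a_k\langle\ii v,D_ku\rangle-\big(\Div a-\langle\ii u,v\rangle\big)^2.
\end{align*}
\end{enumerate}
\end{lemm}
\begin{proof}
Part (a) follows from $dF=0$, from~\eqref{eq:dj}, and from $\frac12\Delta|u|^2=|Du|^2-h|u|^2$.

For (b), we commute derivatives and use the equations:
\begin{align*}
D_lD_lD_ku&=-D_k(hu)+\Ric_{kl}D_lu+2\ii F_{kl}D_lu+\ii j_ku\\
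&=(|u|^2-h)D_ku+\Ric_{kl}D_lu+2\ii F_{kl}D_lu.
\end{align*}
The second line uses $\langle u,D_ku\rangle u+j_k\ii u=|u|^2D_ku$. Now pair with $D_ku$ and integrate.

For (c), integration by parts gives
\[
-2\int a_k\langle D_kv,\ii u\rangle=\int2(\Div a)\langle\ii u,v\rangle-2a_k\langle\ii v,D_ku\rangle.
\]
Insert this into $\cQ$. Then use $\langle u,v\rangle^2+\langle\ii u,v\rangle^2=|u|^2|v|^2$ and the Bochner identity $\int|da|^2+(\Div a)^2=\int|\nabla a|^2+\Ric(a,a)$.
\end{proof}

\subsection{The Bogomol'nyi decomposition}
We need Bradlow's identity~\cite{Brad} for a structure $J$ that may have a kernel. Let $e_a,Je_a$ be an orthonormal basis of $\im J$. For any configuration,
\begin{equation}\label{eq:defect}
|Du|^2-\langle\psi,\omega\rangle=\sum_a|D_{Je_a}u-\ii D_{e_a}u|^2+\big|Du|_{\ker J}\big|^2.
\end{equation}
Decompose $F=F'+F''+F'''$ orthogonally, where $F'$ and $F''$ are the $J$-invariant and $J$-anti-invariant parts of the restriction of $F$ to $\im J$. Then
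\[
\beta(F):=\tfrac12\langle F\wedge F,\omega\wedge\omega\rangle=\langle F,\omega\rangle^2-|F'|^2+|F''|^2.
\]
Since $\omega$ is co-closed, \eqref{eq:dj} gives
\begin{equation}\label{eq:psi-omega}
\int\langle\psi,\omega\rangle=\int|u|^2\langle F,\omega\rangle.
\end{equation}
Combining these identities, we obtain
\begin{equation}\label{eq:Bogomolny}
F_1(u,D)=\int\big(|Du|^2-\langle\psi,\omega\rangle\big)+2|F''|^2+|F'''|^2+\big(\langle F,\omega\rangle-h\big)^2+\int\langle F,\omega\rangle-\beta(F).
\end{equation}
The last integral depends only on $L$ and $J$, because $\omega$ and $\omega\wedge\omega$ are parallel and hence co-closed. The first integrand is non-negative, and it vanishes exactly when~\eqref{eq:vortex} holds. Therefore \emph{$J$-vortices minimize $F_1$}.

\section{Stable critical points of $F_\ep$}
In Sections 6.1 and 6.2, $M$ is admissible and $(u,D)$ is a critical point with $u\not\equiv0$.

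\subsection{A maximum principle for Hermitian tensors}
On complex $2$-tensors $T$ define
\begin{align*}
\cC T&=\sum_A(T:H_A)H_A+H_A(T-T^t)H_A,\\
\cP T&=\nabla^*\nabla T+BT+TB-\cC T,\qquad B=\Ric+\tfrac12|u|^2g.
\end{align*}
The operator $\cP$ is real, elliptic and self-adjoint. It preserves both symmetric and skew tensors. We write $T\ge0$ if $T$ is Hermitian and positive semi-definite, and $\eta^*$ for the conjugate transpose of a column vector $\eta$.

\begin{lemm}\label{lemm:algebra}
\begin{enumerate}
\item[(a)] $\cP F=\psi$.
\item[(b)] If $T\ge0$, then $\cC T\ge0$.
\item[(c)] $\cP(bg)=(-\Delta b+|u|^2b)g+b(\Ric-\fh)$ for every function $b$.
\end{enumerate}
\end{lemm}
\begin{proof}
The Weitzenb\"ock formula on $2$-forms reads
\[
(\Delta_HF)_{ij}=(\nabla^*\nabla F+\Ric F+F\Ric)_{ij}-R_{ijlk}F_{kl}.
\]
By Lemma~\ref{lemm:frame}(b), $R_{ijlk}F_{kl}=2\sum_A(H_AFH_A)_{ij}=(\cC F)_{ij}$. So (a) follows from Lemma~\ref{lemm:identities}(a).

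For (b) it suffices to take $T=\zeta\zeta^*$. Extend $H_A$ and $R$ complex multilinearly. Lemma~\ref{lemm:frame}(b) gives, for every $\eta$,
\begin{align*}
\eta^*(\cC T)\eta&=\sum_AH_A(\zeta,\bar\zeta)H_A(\eta,\bar\eta)+|H_A(\zeta,\bar\eta)|^2-|H_A(\zeta,\eta)|^2\\
&=R(\zeta,\bar\eta,\eta,\bar\zeta)+\sum_A|H_A(\zeta,\bar\eta)|^2.
\end{align*}
The curvature term is the Hermitian form of the curvature operator evaluated on $\zeta\wedge\bar\eta$, so it is non-negative.

Part (c) follows from $\cC g=\Ric+\fh$.
\end{proof}

The proof of the next proposition follows Hamilton's argument for parabolic systems~\cite{Ham}.

\begin{prop}\label{prop:maximum}
Let $N$ be a smooth Hermitian tensor with $\cP N\ge0$. Then $N\ge0$, the kernel of $N$ is a parallel subbundle, and $\eta^*(\cP N)\eta=0$ for all $\eta\in\ker N$.
\end{prop}
\begin{proof}
Let $T$ be a Hermitian tensor, and let $\eta$ be a unit eigenvector of $T(x)$ with eigenvalue $\mu$. Extend $\eta$ by parallel transport along the geodesics from $x$. Then, at $x$,
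\begin{equation}\label{eq:eigen}
-\Delta(\eta^*T\eta)=\eta^*(\cP T+\cC T)\eta-2\mu\,\eta^*B\eta.
\end{equation}

Since $u\not\equiv0$, the equation $(-\Delta+|u|^2)b=1$ has a solution, and $b>0$ by the scalar maximum principle. By Lemma~\ref{lemm:algebra}(c) and admissibility, $\cP(bg)\ge g$. Suppose that $N\ge0$ fails. Let $t>0$ be the least number with $T=N+tbg\ge0$, and let $\eta$ be a unit null vector of $T$ at some point $x$. Then $\eta^*T\eta$ has a minimum at $x$, so the left side of~\eqref{eq:eigen} is non-positive. The right side is at least $t$, by Lemma~\ref{lemm:algebra}(b). This contradiction shows that $N\ge0$.

Let $s_k\ge0$ be the sum of the $k$ smallest eigenvalues of $N$. Given $x$, take corresponding orthonormal eigenvectors $\eta_1,\dots,\eta_k$ at $x$ and extend them as above. The smooth function $\sum_i\eta_i^*N\eta_i$ touches $s_k$ from above at $x$. By~\eqref{eq:eigen}, its Laplacian at $x$ is at most $Cs_k(x)$, with $C$ independent of $x$. Thus $\Delta s_k\le Cs_k$ in the barrier sense. By the strong maximum principle~\cite{Cal}, either $s_k\equiv0$ or $s_k>0$ everywhere. Hence $N$ has constant rank.

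Finally, let $\eta$ be a smooth local section of $\ker N$. Differentiating $N\eta=0$ once gives $(\nabla_kN)\eta=-N\nabla_k\eta$. Differentiating again and pairing with $\eta$, we get
\[
\eta^*(\cP N)\eta+\eta^*(\cC N)\eta=\eta^*(\nabla^*\nabla N)\eta=-2(\nabla_k\eta)^*N\nabla_k\eta.
\]
Both terms on the left are non-negative and the right side is non-positive, so all of them vanish. In particular $\nabla_k\eta\in\ker N$.
\end{proof}

Applying the proposition to $\pm T$ shows that $\cP$ has no kernel on real symmetric tensors. By the Fredholm alternative there is a unique smooth real symmetric tensor $S$ with
\[
\cP S=\sigma.
\]
Put $N=S+\ii F$. In a local unitary trivialization of $L$, let $\xi$ be the column vector with entries $D_ku$. Then $\sigma_{kl}+\ii\psi_{kl}=2\bar\xi_k\xi_l$. So Lemma~\ref{lemm:algebra}(a) gives
\begin{equation}\label{eq:N}
\eta^*(\cP N)\eta=2|\xi_k\eta_k|^2\ge0\quad\text{for all }\eta,
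\end{equation}
and Proposition~\ref{prop:maximum} applies to $N$. Taking the real part of $N_{kl}(\sigma_{kl}+\ii\psi_{kl})$, we also find
\begin{equation}\label{eq:pairing}
S:\sigma-F:\psi=2\,\xi^*N\xi\ge0.
\end{equation}

\subsection{The trace formula}
\begin{prop}\label{prop:trace}
Let $v_A=\ii D_{X_A}u$ and $a_A=-S(X_A,\cdot)$. Then
\[
\sum_A\cQ(v_A,a_A)=-\int2\,\xi^*N\xi+\langle(\Ric-\fh)Du,Du\rangle+\tr\big(S(\Ric-\fh)S\big)+|\Div S-dh|^2.
\]
\end{prop}
\begin{proof}
We sum each term in Lemma~\ref{lemm:identities}(c) over $A$. We use $\sum X_A\otimes X_A=g$, and all cross terms between $X_A$ and $H_A$ vanish by Lemma~\ref{lemm:frame}(a).

First, $\sum|v_A|^2=|Du|^2$ and $\sum|Dv_A|^2=|\nabla Du|^2+\langle\fh Du,Du\rangle$. So Lemma~\ref{lemm:identities}(b) gives
\begin{equation}\label{eq:t1}
\sum_A\int|Dv_A|^2+(|u|^2-h)|v_A|^2=\int F:\psi-\langle(\Ric-\fh)Du,Du\rangle.
\end{equation}
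Next,
\begin{align}
\sum_A|\nabla a_A|^2+\Ric(a_A,a_A)+|u|^2|a_A|^2&=|\nabla S|^2+\tr\big(S(\fh+\Ric)S\big)+|u|^2S:S,\label{eq:t2}\\
-4\sum_A(a_A)_k\langle\ii v_A,D_ku\rangle&=-2\,S:\sigma.\label{eq:t3}
\end{align}
Since $\langle\ii u,v_A\rangle=-dh(X_A)$, we have
\[
\Div a_A-\langle\ii u,v_A\rangle=-(\Div S-dh)(X_A)-S:H_A,
\]
and therefore
\begin{equation}\label{eq:t4}
-\sum_A\big(\Div a_A-\langle\ii u,v_A\rangle\big)^2=-|\Div S-dh|^2-\sum_A(S:H_A)^2.
\end{equation}
Finally, pairing $\cP S=\sigma$ with $S$ gives
\[
\int|\nabla S|^2+2\tr(S\Ric S)+|u|^2S:S-\sum_A(S:H_A)^2=\int S:\sigma.
\]
Add~\eqref{eq:t1} to the integrals of~\eqref{eq:t2}--\eqref{eq:t4}, and use the last identity. The terms involving $\sigma$ and $\psi$ combine to $\int F:\psi-S:\sigma$, and~\eqref{eq:pairing} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:YMH}]
The implication (iii)$\Rightarrow$(i) is clear, and (ii)$\Rightarrow$(iii) was shown in Section 5.2. Assume (i).

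All four terms of the integrand in Proposition~\ref{prop:trace} are non-negative, so stability forces $\xi^*N\xi\equiv0$. Hence $\xi$ lies in $K=\ker N$, which is a parallel subbundle. By~\eqref{eq:N} and the last assertion of Proposition~\ref{prop:maximum}, we also have $\xi_k\eta_k=0$ for all $\eta\in K$. So $Du$ is a section of $I\otimes L$, where
\[
I=\{\alpha\in K:\ \alpha_k\eta_k=0\text{ for all }\eta\in K\}\subset T^*M\otimes\CC.
\]
The subbundle $I$ is parallel, and it is isotropic for the bilinear extension of $g$. Thus $I$ and $\bar I$ are orthogonal for the Hermitian metric. Define $J$ by letting $\alpha\mapsto\alpha\circ J$ act as $\ii$ on $I$, as $-\ii$ on $\bar I$, and as $0$ on the orthogonal complement of $I\oplus\bar I$. Then $J$ is real, skew and parallel, $J^3=-J$, and the first equation in~\eqref{eq:vortex} holds.

Let $T^{1,0}$ and $T^{0,1}$ be the eigenbundles of $J$ for $\ii$ and $-\ii$. The form $Du$ vanishes on the parallel subbundle $T^{0,1}\oplus(\ker J\otimes\CC)$. For local sections $Y,Z$ of this subbundle,
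\[
-\ii F(Y,Z)u=D_YD_Zu-D_ZD_Yu-D_{[Y,Z]}u=0.
\]
The set $\{u\ne0\}$ is dense, by unique continuation~\cite{Aro} for $D^*Du=hu$. Hence $F(Y,Z)=0$. Since $F$ is real, it also vanishes on pairs of vectors in $T^{1,0}\oplus(\ker J\otimes\CC)$. So its only non-zero components pair $T^{1,0}$ with $T^{0,1}$. This is the second equation in~\eqref{eq:vortex}.

Since $\omega$ is parallel, $\langle\Delta_HF,\omega\rangle=-\Delta\langle F,\omega\rangle$. By Lemma~\ref{lemm:identities}(a) and~\eqref{eq:defect},
\[
(-\Delta+|u|^2)\big(h-\langle F,\omega\rangle\big)=|Du|^2-\langle\psi,\omega\rangle=0.
\]
The operator on the left is positive definite because $u\not\equiv0$. So $h=\langle F,\omega\rangle$, which is the third equation.
\end{proof}

\subsection{Proof of Corollary~\ref{coro:CPn}}
(a) The space $\CC\PP^n$ is admissible by Lemma~\ref{lemm:frame}(c). Its parallel $2$-forms are the multiples of the K\"ahler form, so $J$ is $0$ or $\pm J_0$, where $J_0$ is the standard complex structure. A $0$-vortex is also a $J_0$-vortex. Hence Theorem~\ref{thm:YMH} settles the case $u\not\equiv0$.

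Suppose that $u\equiv0$. Then $F$ is harmonic, so it is a constant multiple of the K\"ahler form. Choose $J=\pm J_0$ so that the constant $c=\langle F,\omega\rangle$ is non-negative. Then $D$ makes $L$ a holomorphic line bundle of non-negative degree on projective space, so $L$ has a non-zero holomorphic section $v$. Applying~\eqref{eq:defect} and~\eqref{eq:psi-omega} to $(v,D)$ gives $\int|Dv|^2=c\int|v|^2$. Therefore
\[
0\le\cQ(v,0)=\Big(c-\frac12\Big)\int|v|^2,
\]
and $c\ge\frac12$. For any configuration on $L$, the mean value of $\langle F,\omega\rangle-h$ is then at least $c-\frac12\ge0$. By the Cauchy--Schwarz inequality, the first integral in~\eqref{eq:Bogomolny} is at least $(c-\frac12)^2\operatorname{Vol}(\CC\PP^n)$. Equality holds for $(0,D)$, so this configuration is a minimizer. Undoing the rescaling turns $c\ge\frac12$ into the stated inequality.

(b) Parallel forms are harmonic, so $b_2(M)=0$ forces $J=0$. This settles the case $u\not\equiv0$. If $u\equiv0$, then $F$ is harmonic and hence zero. As $M$ is simply connected, $L$ has a non-zero parallel section $v$. Then $\cQ(v,0)=-\frac12\int|v|^2<0$, which contradicts stability. \qed

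\begin{thebibliography}{BGH26}

\bibitem[Aro57]{Aro}
N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957), 235--249.

\bibitem[Bad26]{Bad}
M.~Badran, \emph{Stable solutions in the abelian Higgs model}, arXiv:2609.11647 (2026).

\bibitem[BGH26]{BGH}
M.~Badran, M.~A.~M. Guaraco, and A.~Halavati, \emph{Integral curvature estimates and geodesic limits for stable abelian Higgs fields}, arXiv:2609.21893 (2026).

\bibitem[Bra90]{Brad}
S.~B. Bradlow, \emph{Vortices in holomorphic line bundles over closed K\"ahler manifolds}, Comm. Math. Phys. \textbf{135} (1990), 1--17.

\bibitem[Cal58]{Cal}
E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem[Che19]{Ch1}
D.~R. Cheng, \emph{Instability of solutions to the Ginzburg--Landau equation on $S^n$ and $\CC\PP^n$}, arXiv:1911.04097 (2019).

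\bibitem[Che20]{Ch2}
D.~R. Cheng, \emph{Stable solutions to the abelian Yang--Mills--Higgs equations on $S^2$ and $T^2$}, arXiv:2007.10968 (2020).

\bibitem[DP12]{DP}
L.~Damascelli and F.~Pacella, \emph{Symmetry results for cooperative elliptic systems via linearization}, arXiv:1206.3926 (2012).

\bibitem[Gho93]{Gho}
N.~Ghoussoub, \emph{Duality and perturbation methods in critical point theory}, Cambridge University Press, 1993.

\bibitem[Ham86]{Ham}
R.~S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem[HJW23]{HJW}
X.~Han, X.~Jin, and Y.~Wen, \emph{Stability and energy identity for Yang--Mills--Higgs pairs}, arXiv:2303.00270 (2023).

\bibitem[HW86]{HW}
R.~Howard and S.~W. Wei, \emph{Nonexistence of stable harmonic maps to and from certain homogeneous spaces and submanifolds of Euclidean space}, Trans. Amer. Math. Soc. \textbf{294} (1986), 319--331.

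\bibitem[Jin26]{Jin}
X.~Jin, \emph{Stable abelian Yang--Mills--Higgs fields on the round three-sphere}, arXiv:2609.24045 (2026).

\bibitem[LS73]{LS}
H.~B. Lawson, Jr. and J.~Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. \textbf{98} (1973), 427--450.

\bibitem[LS88]{LaSo}
A.~C. Lazer and S.~Solimini, \emph{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type}, Nonlinear Anal. \textbf{12} (1988), 761--775.

\bibitem[LZ26]{LZ}
Y.~Liu and L.~Zhao, \emph{Stable solutions of the Ginzburg--Landau equation}, arXiv:2612.09577 (2026).

\bibitem[Lop96]{Lop}
O.~Lopes, \emph{Radial and nonradial minimizers for some radially symmetric functionals}, Electron. J. Differential Equations (1996), no.~3, 1--14.

\bibitem[Mar09]{Mar}
M.~Mari\c{s}, \emph{On the symmetry of minimizers}, Arch. Ration. Mech. Anal. \textbf{192} (2009), 311--330.

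\bibitem[Ohn86]{Ohn}
Y.~Ohnita, \emph{Stability of harmonic maps and standard minimal immersions}, T\^ohoku Math. J. \textbf{38} (1986), 259--267.

\bibitem[PW07]{PW}
F.~Pacella and T.~Weth, \emph{Symmetry of solutions to semilinear elliptic equations via Morse index}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1753--1762.

\bibitem[PS21]{PiSt}
A.~Pigati and D.~Stern, \emph{Minimal submanifolds from the abelian Higgs model}, Invent. Math. \textbf{223} (2021), 1027--1095.

\bibitem[Sim68]{Sim}
J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem[Ste21]{Ste}
D.~Stern, \emph{Existence and limiting behavior of min-max solutions of the Ginzburg--Landau equations on compact manifolds}, J. Differential Geom. \textbf{118} (2021), 335--371.

\bibitem[Tak66]{Tak}
T.~Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{18} (1966), 380--385.

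\bibitem[Xin80]{Xin}
Y.~L. Xin, \emph{Some results on stable harmonic maps}, Duke Math. J. \textbf{47} (1980), 609--613.

\bibitem[\v{Z}V90]{ZV}
R.~T. \v{Z}ivaljevi\'c and S.~T. Vre\'cica, \emph{An extension of the ham sandwich theorem}, Bull. London Math. Soc. \textbf{22} (1990), 183--186.

\end{thebibliography}
\end{document}
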